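\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{\textbf{A short proof of the one-dimensional diffusion limit for
overloaded queues with customer abandonment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He (2013) showed that the queue length in an overloaded
$\mbox{G}/\mbox{GI}/n+\mbox{M}$ queue, scaled in space and time, converges to
an Ornstein--Uhlenbeck process when the number of servers and the mean patience
time both tend to infinity. We give a short, self-contained proof. As in the
original theorem, the two parameters may grow at arbitrary rates. The original
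regularity condition on the service time distribution near zero is not needed.

The difficult step is a Brownian limit for a superposition of stationary renewal
processes. We observe that the first renewal epoch after time $t$ is monotone in
$t$, so that L\'evy's inequality bounds the fluctuations of the total residual
service time uniformly. Once these fluctuations are discarded, a single random
walk remains and Donsker's theorem applies. An exit time argument then gives the
limit for the queue, with no fluid limit for the queue length.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a $\mbox{G}/\mbox{GI}/n+\mbox{M}$ queue, $n$ identical servers work through a
stream of customers in order of arrival. Service times are independent and
identically distributed (iid), the waiting room is unlimited, and no server
rests while someone is waiting. A customer who has not reached a server by the
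end of an exponentially distributed patience time leaves. When demand exceeds
capacity, these abandonments hold the queue near a positive level. Our subject
is the fluctuation around that level when patience times are long.

For Markovian queues, \citet{Whitt04} identified the limit as an
Ornstein--Uhlenbeck (OU) process. For phase-type service times and scaling in
space alone, \citet{DaiHeTezcan10} obtained a multi-dimensional limit.
\citet[Theorem~1]{He13} discovered that if time is also scaled by the mean
patience time, the limit is a one-dimensional OU process for general service
times. This is the theorem that we prove again.

The original proof has two parts. The first is a functional central limit
theorem (FCLT) for the superposition of $n$ time-scaled stationary renewal
processes. It is proved through finite-dimensional convergence and a
fourth-order tightness criterion, and the criterion is checked with moment
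inequalities for renewal processes taken from \citet{Whitt85}. These
inequalities are the reason for assuming that the service time distribution $F$
satisfies
\begin{equation}\label{eq:regularity}
\limsup_{t\downarrow0}t^{-1}(F(t)-F(0))<\infty.
\end{equation}
The second part introduces a perturbed system whose servers never idle, proves
a fluid limit for it through a nonlinear integral equation, deduces that it is
asymptotically equivalent to the queue, and then proves its diffusion limit.
General patience times are treated in \citet{He15}, which keeps both
\eqref{eq:regularity} and the perturbed systems; see \citet{He20} for the
journal version.

We shorten both parts. In the first, we start from He's decomposition of the
superposition into a random sum and the total residual service time. He shows
that the residual term is negligible at each fixed time, which leaves tightness
to be proved separately. We show that it is negligible \emph{uniformly} in time.
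If $R(t)$ is the residual time of a renewal process, then $t+R(t)$ is
nondecreasing, and hence is a mixture of one-step functions. A sum of one-step
functions with random signs is a random walk once the steps are sorted, so
L\'evy's inequality controls its maximum. This replaces the tightness criterion
and the renewal moment inequalities, and it removes \eqref{eq:regularity}. In
the second part, we stop the queue when it leaves a band around its equilibrium
level. Inside the band the dynamics are linear and the abandonment clock is
nearly deterministic on every sample path, so one passage to the limit suffices.

The tools themselves are classical. Symmetrization followed by sorting and
L\'evy's inequality is a known method for weighted empirical distribution
functions; see \citet{MarcusZinn84}. Writing monotone functions as mixtures of
indicators is also standard in empirical process theory, and a central limit
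theorem for monotone processes appears in
\citet[Example~2.11.16]{VaartWellner96}. Localization by an exit time is a
routine device in diffusion approximation. Our contribution is to apply these
tools to $t+R(t)$ and to the queue. No lemma of \citet{He13} or \citet{Whitt85}
is used, and the results we quote are all textbook facts.

Section~\ref{sec:model} sets up the queues and their diffusion model, and
Section~\ref{sec:limits} states the OU limit and the FCLT. The former is derived
from the latter in Section~\ref{sec:proof}. Section~\ref{sec:future} mentions
two further questions, and the appendix proves the FCLT.

\subsection*{Notation}

Let $\mathbb{D}$ be the space of right-continuous real functions on $[0,\infty)$
with left limits, under the $J_1$ topology, and let $\Rightarrow$ denote
convergence in distribution. We write $\|f\|_T=\sup_{0\le t\le T}|f(t)|$,
$\|f\|=\|f\|_1$, and $e(t)=t$. Convergence in $\mathbb{D}$ to a continuous
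function is equivalent to uniform convergence on bounded intervals. Brownian
motions are driftless and start from zero. We use the random-time-change theorem
\citep[Section~14]{Billingsley99} in the following form. If $Y_n\Rightarrow Y$,
where $Y$ has continuous paths, and if $\theta_n$ are nonnegative nondecreasing
processes with $\theta_n\Rightarrow ce$ for a constant $c>0$, then
\begin{equation}\label{eq:time-change}
Y_n\circ\theta_n-Y_n\circ(ce)\Rightarrow0
\quad\mbox{and}\quad
Y_n\circ\theta_n\Rightarrow Y\circ(ce).
\end{equation}
The processes $Y_n$ and $\theta_n$ may be dependent.

\section{Diffusion model}\label{sec:model}

We work with the sequence of queues in \citet[Section~3.1]{He13}. The $n$th
queue has $n$ servers, mean patience time $\gamma_n$, and arrival rate
$n\rho\mu$, where $\rho>1$. The service time distribution $F$ on $[0,\infty)$
does not depend on $n$. It has mean $1/\mu$ and variance $c_S^2/\mu^2$, and its
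equilibrium distribution is $F_e(t)=\mu\int_0^t(1-F(u))\dd u$. Both $c_S^2=0$
and $F(0)>0$ are allowed.

Let $\{\xi_{j,k}:j,k\ge1\}$ be independent, with $\xi_{j,1}$ distributed as
$F_e$ and $\xi_{j,k}$ distributed as $F$ for $k\ge2$. Every server is busy at
time $0$. Server $j$ needs time $\xi_{j,1}$ to finish its initial customer and
spends $\xi_{j,2},\xi_{j,3},\ldots$ on the following ones. Put
\[
S_{j,k}=\xi_{j,1}+\cdots+\xi_{j,k},\qquad
N_j(t)=\#\{k\ge1:S_{j,k}\le t\},\qquad
B_n(t)=\sum_{j=1}^nN_j(t).
\]
The $N_j$ are iid stationary renewal processes.

Let $X_n(t)$ be the number of customers present at time $t$, and let $E_n(t)$
and $D_n(t)$ count the arrivals and the service completions in $(0,t]$. Because
patience times are exponential, abandonments can be generated by a unit-rate
Poisson process $G$ in the usual way (see \citealp{PangETAL07}), so that
\begin{equation}\label{eq:system}
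X_n(t)=X_n(0)+E_n(t)-D_n(t)
-G\Big(\gamma_n^{-1}\int_0^t(X_n(u)-n)^+\dd u\Big).
\end{equation}
Here $X_n(0)$, $E_n$, $\{\xi_{j,k}\}$, and $G$ are mutually independent. Server
$j$ cannot finish its $k$th customer before $S_{j,k}$, and it finishes exactly
at $S_{j,k}$ if it is kept busy. Therefore,
\begin{equation}\label{eq:DB}
D_n(t)\le B_n(t),\quad\mbox{with equality if }X_n(u)\ge n
\mbox{ for all }u\in[0,t].
\end{equation}

Write $a_n=\sqrt{n\gamma_n}$ and $q=\mu(\rho-1)>0$. The scaled processes are
\begin{align*}
\tilde X_n(t)&=a_n^{-1}(X_n(\gamma_nt)-n-qa_n^2), &
\tilde E_n(t)&=a_n^{-1}(E_n(\gamma_nt)-\rho\mu a_n^2t),\\
\tilde B_n(t)&=a_n^{-1}(B_n(\gamma_nt)-\mu a_n^2t), &
\tilde G_n(t)&=a_n^{-1}(G(a_n^2t)-a_n^2t).
\end{align*}
Given a constant $c_A^2\ge0$ and a random variable $\hat X(0)$, the diffusion
model for $\tilde X_n$ is the OU process
\begin{equation}\label{eq:OU}
\hat X(t)=\hat M(t)-\int_0^t\hat X(u)\dd u,
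\end{equation}
where $\hat M-\hat X(0)$ is a Brownian motion with variance
$\mu(\rho c_A^2+c_S^2+\rho-1)$, independent of $\hat X(0)$.

\section{Limit theorems}\label{sec:limits}

Both theorems assume that
\begin{equation}\label{eq:conditions}
\gamma_n\to\infty\mbox{ as }n\to\infty
\qquad\mbox{and}\qquad
\int_0^\infty t^3\dd F(t)<\infty.
\end{equation}

\begin{theorem}\label{thm:OU}
Assume \eqref{eq:conditions}. Suppose that $\tilde X_n(0)\Rightarrow\hat X(0)$
and that $\tilde E_n$ converges in distribution to a Brownian motion with
variance $\rho\mu c_A^2$. Then $\tilde X_n\Rightarrow\hat X$ in $\mathbb{D}$ as
$n\to\infty$, where $\hat X$ is given by \eqref{eq:OU}.
\end{theorem}

The service times enter the proof only through the next result.

\begin{theorem}\label{thm:FCLT}
Assume \eqref{eq:conditions}. Then, as $n\to\infty$, $\tilde B_n$ converges in
distribution in $\mathbb{D}$ to a Brownian motion with variance $\mu c_S^2$.
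\end{theorem}

These are Theorems~1 and~3 of \citet{He13} with hypothesis
\eqref{eq:regularity} deleted. In particular, they now cover gamma and Weibull
service times with shape parameter less than one.

\section{Proof of Theorem~\ref{thm:OU}}\label{sec:proof}

For $f\in\mathbb{D}$, the equation $z(t)=f(t)-\int_0^tz(u)\dd u$ has exactly one
locally bounded solution on any interval starting at $0$, namely
\[
\psi(f)(t)=f(t)-\int_0^t\exp(u-t)f(u)\dd u.
\]
The map $\psi$ is linear and $\|\psi(f)\|_T\le2\|f\|_T$, so $\psi$ is continuous
at every continuous $f$. Also, $\hat X=\psi(\hat M)$.

\subsection{The queue before an exit time}

Put $r_n=\sqrt{a_n}$, and take $n$ so large that $r_n\le qa_n$. Define
\[
\sigma_n=\inf\{t\ge0:|\tilde X_n(t)|\ge r_n\},\qquad
\theta_n(t)=qt+a_n^{-1}\int_0^{t\wedge\sigma_n}\tilde X_n(u)\dd u.
\]
On every sample path, $\theta_n$ is continuous and nondecreasing, and
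\begin{equation}\label{eq:clock}
|\theta_n(t)-qt|\le t/r_n\quad\mbox{for }t\ge0.
\end{equation}
Let
\[
\tilde M_n=\tilde X_n(0)+\tilde E_n-\tilde B_n-\tilde G_n\circ\theta_n
\quad\mbox{and}\quad Z_n=\psi(\tilde M_n).
\]

\begin{lemma}\label{lemma:exit}
If $\|Z_n\|_T<r_n$, then $\tilde X_n=Z_n$ on $[0,T]$.
\end{lemma}

\begin{proof}
For $u<\sigma_n$, we have $X_n(\gamma_nu)-n=qa_n^2+a_n\tilde X_n(u)>0$. Hence,
for finite $t\le\sigma_n$, the argument of $G$ in \eqref{eq:system} at time
$\gamma_nt$ equals $a_n^2\theta_n(t)$. Since $\rho\mu-\mu-q=0$, equation
\eqref{eq:system} becomes
\[
\tilde X_n(t)=\tilde M_n(t)-\int_0^t\tilde X_n(u)\dd u+\Delta_n(t),
\qquad \Delta_n(t)=a_n^{-1}(B_n(\gamma_nt)-D_n(\gamma_nt)).
\]
By \eqref{eq:DB}, $\Delta_n\ge0$, and $\Delta_n=0$ on $[0,\sigma_n)$. Thus
$\tilde X_n=Z_n$ on $[0,\sigma_n)$ by uniqueness.

It remains to see that $\sigma_n>T$. If $\sigma_n<\infty$, the same equation
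gives $Z_n(\sigma_n)=\tilde X_n(\sigma_n)-\Delta_n(\sigma_n)$, and
$|\tilde X_n(\sigma_n)|\ge r_n$ by right-continuity. If
$\tilde X_n(\sigma_n)\le-r_n$, then $Z_n(\sigma_n)\le-r_n$. If
$\tilde X_n(\sigma_n)\ge r_n$, then $\Delta_n(\sigma_n)=0$ by \eqref{eq:DB}, and
so $Z_n(\sigma_n)\ge r_n$. In both cases $|Z_n(\sigma_n)|\ge r_n$, which forces
$\sigma_n>T$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:OU}]
By the FCLT for the Poisson process, $\tilde G_n$ converges in distribution to a
standard Brownian motion. By \eqref{eq:clock} and \eqref{eq:time-change},
$\tilde G_n\circ\theta_n-\tilde G_n\circ(qe)\Rightarrow0$. Now $\tilde X_n(0)$,
$\tilde E_n$, $\tilde B_n$, and $\tilde G_n\circ(qe)$ are independent. The last
three converge to Brownian motions with variances $\rho\mu c_A^2$, $\mu c_S^2$
(by Theorem~\ref{thm:FCLT}), and $q$. Hence $\tilde M_n\Rightarrow\hat M$, and
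$Z_n\Rightarrow\hat X$ by the continuous mapping theorem. In particular,
$\|Z_n\|_T\Rightarrow\|\hat X\|_T$ for each $T>0$. Since $r_n\to\infty$,
Lemma~\ref{lemma:exit} gives
\[
\Prob[\|\tilde X_n-Z_n\|_T>0]\le\Prob[\|Z_n\|_T\ge r_n]\to0.
\]
It follows that $\tilde X_n\Rightarrow\hat X$.
\end{proof}

\section{Future work}\label{sec:future}

The limit involves two moments of $F$, while we assume three, as \citet{He13}
does. The third moment is used only in Proposition~\ref{prop:residual} below, to
make the residual service time square integrable. It would be pleasant to have
an equally short argument under finite variance. One may also ask whether the
exit time argument shortens the proofs of the virtual waiting time limits in
\citet{He13,He15}, which we have not considered here.

\appendix
\section*{Appendix: Proof of Theorem~\ref{thm:FCLT}}
\setcounter{section}{1}
\setcounter{equation}{0}

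We begin with a maximal inequality for monotone processes. Its proof uses
L\'evy's inequality \citep[Proposition~2.3]{LedouxTalagrand91}: if
$W_1,\ldots,W_n$ are the partial sums of independent symmetric random variables,
then $\Prob[\max_k|W_k|>x]\le2\,\Prob[|W_n|>x]$ for $x\ge0$. Throughout,
$\varepsilon_1,\varepsilon_2,\ldots$ are iid signs, equal to $\pm1$ with
probability $1/2$ each and independent of everything else.

\begin{lemma}\label{lemma:monotone}
Let $H_1,\ldots,H_n$ be independent processes on $[0,1]$ with positive,
nondecreasing, right-continuous paths and $\E[H_j(1)]<\infty$. For every
nondecreasing convex function $\Phi:[0,\infty)\to[0,\infty)$,
\[
\E\,\Phi\Big(\Big\|\sum_{j=1}^n(H_j-\E H_j)\Big\|\Big)
\le2\,\E\,\Phi\Big(2\Big|\sum_{j=1}^n\varepsilon_jH_j(1)\Big|\Big).
\]
\end{lemma}

\begin{proof}
Let $(H_j')$ be an independent copy of $(H_j)$. By Jensen's inequality, the
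symmetry of $H_j-H_j'$, and convexity,
\[
\E\,\Phi\Big(\Big\|\sum_j(H_j-\E H_j)\Big\|\Big)
\le\E\,\Phi\Big(\Big\|\sum_j\varepsilon_j(H_j-H_j')\Big\|\Big)
\le\E\,\Phi\Big(2\Big\|\sum_j\varepsilon_jH_j\Big\|\Big).
\]
To bound the last expression, condition on the $H_j$ and treat them as
deterministic. Each $H_j/H_j(1)$ is the distribution function of a random
variable $U_j$ with values in $[0,1]$. Take the $U_j$ independent of each other
and of the signs. Since $H_j(t)=\E[H_j(1)1_{\{U_j\le t\}}]$, Jensen's inequality
gives
\[
\E\,\Phi\Big(2\Big\|\sum_j\varepsilon_jH_j\Big\|\Big)
\le\E\,\Phi\Big(2\sup_{0\le t\le1}
\Big|\sum_{j:\,U_j\le t}\varepsilon_jH_j(1)\Big|\Big).
\]
Now condition on the $U_j$ as well, and list the indices in order of increasing
$U_j$. Each sum on the right is then a partial sum of the independent symmetric
variables $\varepsilon_jH_j(1)$. By L\'evy's inequality, the tail of the supremum
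is at most twice the tail of $|\sum_j\varepsilon_jH_j(1)|$. Integrating the tails
against $\mathrm{d}\Phi$ and removing the conditioning proves the lemma.
\end{proof}

Let $R_j(t)=S_{j,N_j(t)+1}-t$ be the residual time of $N_j$ at $t$. Because the
delay distribution is $F_e$, the process $R_j$ is strictly stationary with
marginal distribution $F_e$, and $\E[N_j(t)]=\mu t$; see
\citet[Section~V.3]{Asmussen03}. By \eqref{eq:conditions},
$\E[R_j(t)^2]=(\mu/3)\int_0^\infty u^3\dd F(u)<\infty$. Put
\[
\Gamma_n(t)=\sum_{j=1}^n\big(R_j(t)-\E[R_j(t)]\big).
\]

\begin{proposition}\label{prop:residual}
Under \eqref{eq:conditions}, $a_n^{-1}\|\Gamma_n\|_{\gamma_nT}\Rightarrow0$ as
$n\to\infty$ for every $T>0$.
\end{proposition}

\begin{proof}
The process $H_j(t)=t+R_j(t)=S_{j,N_j(t)+1}$ is positive, nondecreasing, and
right-continuous, and $\Gamma_n=\sum_{j\le n}(H_j-\E H_j)$. Let
$\zeta_n=n^{-1/2}\sum_{j\le n}\varepsilon_jH_j(1)$. By the central limit theorem,
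$\zeta_n\Rightarrow\zeta$ for a Gaussian variable $\zeta$ with
$\E[\zeta^2]=\E[H_1(1)^2]=\E[\zeta_n^2]$. Nonnegative random variables that
converge in distribution, and whose means converge to the finite mean of the
limit, are uniformly integrable \citep[Theorem~3.6]{Billingsley99}. Applied to
$\zeta_n^2$, this gives
\[
\kappa(b)=\sup_n\E[(4\zeta_n^2-b)^+]\to0\quad\mbox{as }b\to\infty.
\]
Markov's inequality and Lemma~\ref{lemma:monotone} with $\Phi(x)=(x^2/n-b)^+$
yield
\[
\Prob[\|\Gamma_n\|^2>2nb]\le b^{-1}\E\,\Phi(\|\Gamma_n\|)\le2\kappa(b)/b
\quad\mbox{for all }n\ge1\mbox{ and }b>0.
\]
The process $\Gamma_n$ is stationary, and $[0,\gamma_nT]$ is covered by at most
$\gamma_nT+1$ intervals of length one. For $\delta>0$, taking
$b=\delta^2\gamma_n/2$, we obtain
\[
\Prob[\|\Gamma_n\|_{\gamma_nT}>\delta a_n]
\le\frac{4(\gamma_nT+1)}{\delta^2\gamma_n}\,\kappa(\delta^2\gamma_n/2)\to0.
\qedhere
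\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FCLT}]
Fix $n$, and list the epochs $\{S_{j,k}:j\le n,\ k\ge1\}$ in increasing order,
breaking ties first by $j$ and then by $k$. If the $i$th epoch is $S_{j,k}$, let
$\eta_{n,i}=\xi_{j,k+1}$ be the service time that begins there. The pair $(j,k)$
is determined by $\xi_{1,1},\ldots,\xi_{n,1}$ and
$\eta_{n,1},\ldots,\eta_{n,i-1}$, and $\xi_{j,k+1}$ is an entry of the array that
is not among these. Hence $\eta_{n,i}$ has conditional distribution $F$ given
these variables, and $\eta_{n,1},\eta_{n,2},\ldots$ are iid. By Donsker's theorem,
\[
\tilde L_n(t)=a_n^{-1}\sum_{i=1}^{\lfloor a_n^2t\rfloor}(1-\mu\eta_{n,i})
\]
converges in distribution to a Brownian motion with variance $c_S^2$.

Adding up the service times that begin by time $t$, we have
\[
\sum_{i=1}^{B_n(t)}\eta_{n,i}=\sum_{j=1}^n(S_{j,N_j(t)+1}-S_{j,1})
=nt+\Gamma_n(t)-\Gamma_n(0).
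\]
With $\bar B_n(t)=a_n^{-2}B_n(\gamma_nt)$, this identity reads
\begin{equation}\label{eq:decomposition}
\tilde B_n(t)=\tilde L_n(\bar B_n(t))
+\mu a_n^{-1}\big(\Gamma_n(\gamma_nt)-\Gamma_n(0)\big).
\end{equation}
As $s\to\infty$, $N_1(s)/s\to\mu$ almost surely by the strong law of large
numbers. The convergence also holds in $L^1$ by Scheff\'e's lemma, because
$\E[N_1(s)/s]=\mu$. Therefore, for each $t$,
\[
\E|\bar B_n(t)-\mu t|\le\E|\gamma_n^{-1}N_1(\gamma_nt)-\mu t|\to0.
\]
Since $\bar B_n$ is nondecreasing and $\mu e$ is continuous,
$\bar B_n\Rightarrow\mu e$. By \eqref{eq:time-change}, the first term on the right
of \eqref{eq:decomposition} converges in distribution to a Brownian motion with
variance $\mu c_S^2$. By Proposition~\ref{prop:residual}, the second term tends to
zero in probability, uniformly on bounded intervals. This proves the theorem.
\end{proof}

\end{document}
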